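# A short solution of the isomorphism problem for limit groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two limit groups are isomorphic as soon as each admits homomorphisms to the other that are surjective on any prescribed finite quotient. For a fixed finite quotient, this condition reduces to equations in a free product of abelian groups. The isomorphism problem for limit groups follows at once. The argument uses no JSJ decomposition, and the algorithm computes no splitting of either input group.

## 1. Introduction

A *limit group* is a finitely generated fully residually free group. We give a new proof of the main theorem of Bumagin, Kharlampovich and Miasnikov [BKM].

**Theorem A.** *There is an algorithm that, given finite presentations of limit groups G and H, decides whether they are isomorphic, and finds an isomorphism if they are.*

### Previous proofs

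The original proof rests on the elimination process and the effective JSJ theory of [KM2]. Dahmani and Groves [DG] extended the theorem to toral relatively hyperbolic groups. They simplified Sela's strategy for hyperbolic groups, using actions on ℝ-trees and rational constraints that describe short homomorphisms. Dahmani and Touikan [DT] gave a third and still more general proof, using Dehn fillings.

All three proofs have the same stages. They compute Grushko decompositions, compute JSJ decompositions of the factors, and use their uniqueness. They then compare vertex groups with their peripheral structures, and decide whether the local isomorphisms can be assembled.

### What is new

We replace all these stages by one criterion. For a finitely generated group G, let G(n) be the intersection of the kernels of all homomorphisms G → Sym(n). These subgroups have finite index, decrease with n, and are cofinal among the finite-index subgroups. Every homomorphism φ: G → H maps G(n) into H(n). Call φ **n-onto** if φ(G)H(n) = H.

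**Theorem B.** *Limit groups G and H are isomorphic if and only if, for every n, there are n-onto homomorphisms G → H and H → G.*

**Proposition C.** *Given n and finite presentations of limit groups G and H, one can decide whether there is an n-onto homomorphism G → H.*

**Proof of Theorem A.** Run two searches in parallel. The first enumerates pairs of maps on generators, together with consequences of the relators, until it finds mutually inverse homomorphisms. It halts exactly when G ≅ H. The second applies Proposition C in both directions for n = 2, 3, …, until it gets a negative answer. By Theorem B, it halts exactly when G ≇ H. ∎

Theorem B and Proposition C both come from one construction with normal forms (§2). It lifts a limit group to a free product of abelian groups so that multiplication is respected up to boundedly many relators.

### Results used

Besides textbook combinatorial group theory, we use four published results.

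**(F1)** [KM1] Let 𝓘 be the smallest class that contains the finitely generated free groups and is closed under L ↦ ⟨L, t | [t,C] = 1⟩, where C is the centralizer of a nontrivial element of L. Limit groups are exactly the finitely generated subgroups of groups in 𝓘. They are finitely presented, and their abelian subgroups are finitely generated.

**(F2)** [W, Theorems A and B] A finitely generated subgroup of a limit group is closed in the profinite topology, and is a retract of a finite-index subgroup.

**(F3)** [CZ] Two elements of a limit group G that are conjugate in the profinite completion Ĝ are conjugate in G.

Let 𝓐 be the class of free products of finitely many finitely generated free abelian groups. A *constrained system* over a group is a finite system of equations with constants, in which each unknown is required to lie in a given coset of a finite-index normal subgroup.

**(F4)** [DM; see also DJKT] There is an algorithm that, given Λ ∈ 𝓐 and a constrained system over Λ, decides whether the system has a solution. This form of Makanin's theorem holds for all right-angled Artin groups.

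We also use some elementary consequences of the definition. A limit group is torsion-free and residually a finite 2-group. The centralizer of a nontrivial element is maximal abelian and malnormal.

None of (F1)–(F4) concerns isomorphisms, and only (F4) is algorithmic. The earlier proofs also need a structure theorem such as (F1), if only to know that limit groups are relatively hyperbolic. Both [BKM] and [DG] also need Makanin-type algorithms. The additional inputs here are the separability statements (F2) and (F3). Unlike [DG] and [DT], we treat only limit groups.

## 2. Almost multiplicative sections

The sections below play the role of the canonical representatives of Rips and Sela [RS] and Dahmani [D2], but their construction needs no hyperbolic geometry.

Let π: Λ → L be an epimorphism. For families $(u_i)$ and $(v_i)$ in Λ, write $u_i ≈ v_i$ if there are a finite set D ⊂ ker π and an integer N such that every $u_iv_i^{-1}$ is a product of N conjugates of elements of D. We always take 1 ∈ D = D⁻¹, and call (D,N) a *bound*. The relation ≈ is an equivalence relation, compatible with products and inverses.

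A map σ: L → Λ with πσ = id is a **good section** if:

- **(S1)** σ(xy) ≈ σ(x)σ(y), as x and y range over L;
- **(S2)** for each abelian subgroup C ≤ L there is a homomorphism λ: C → Λ with σ(c) ≈ λ(c), as c ranges over C.

Property (S1) gives σ(1) ≈ 1 and σ(x⁻¹) ≈ σ(x)⁻¹. Hence, for each fixed word r,

$$σ(r(x_1,…,x_k)) ≈ r(σ(x_1),…,σ(x_k)). \tag{1}$$

In particular, given (S1), the condition in (S2) passes from C to its conjugates and their subgroups.

Good sections compose. Indeed, let τ be a good section of Λ* → Λ. Applying (1) to τ shows that u ≈ v implies τ(u) ≈ τ(v) with respect to Λ* → L. Both properties for τσ follow.

We first record how (S1) solves equations.

**Lemma 1.** *Suppose we are given π: Λ → L with Λ ∈ 𝓐, a computable section σ satisfying (S1), and a bound for (S1). Then we can decide whether a constrained system over L has a solution.*

*Proof.* Write the equations as $r_j(\mathbf x,\mathbf a)=1$, with unknowns **x** and constants **a**. By (1), we can compute (D,N) such that, for every solution **x**, each $r_j(σ\mathbf x,σ\mathbf a)$ is a product of N conjugates of elements of D. Consider the finitely many systems over Λ

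$$r_j(\mathbf X,σ\mathbf a)=\prod_{k=1}^{N}Y_{jk}\,d_{jk}\,Y_{jk}^{-1}\qquad(d_{jk}∈D),$$

in unknowns **X** and $Y_{jk}$, with the constraints on **X** pulled back by π. A solution over L gives a solution of one of these systems. Conversely, a solution of any of them projects to a solution over L. Apply (F4). ∎

The next lemma adapts the word replacement maps of Hartnick and Schweitzer [HS].

**Lemma 2.** *Let Λ ∈ 𝓐, and let w ∈ Λ be neither a proper power nor conjugate into one of the abelian factors. Then the retraction Λ ∗ ⟨z⟩ → Λ given by z ↦ w has a good section τ with τ(wⁿ) = zⁿ for all n ∈ ℤ.*

*Proof.* Regard elements of Λ as reduced words whose letters are the nontrivial elements of the factors. The conclusion is invariant under automorphisms of Λ. So we may assume that w is cyclically reduced and lexicographically least among its rotations, for some ordering of its letters.

Then w is a Lyndon word of length at least 2, so no nonempty proper prefix of w is also a suffix [Lo, §5.1]. An overlap of w with w⁻¹ would give a nonempty subword u with u = u⁻¹, which is impossible in a torsion-free group. Thus *the occurrences of w and w⁻¹ in any reduced word are pairwise disjoint.*

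Define τ by replacing these occurrences with z and z⁻¹. Then τ(x⁻¹) = τ(x)⁻¹ and τ(wⁿ) = zⁿ, and τ is the identity on each factor.

If a concatenation uu′ is reduced, at most one occurrence crosses the junction. So τ(uu′) ≈ τ(u)τ(u′) for such pairs. For arbitrary x and y there are reduced concatenations

$$x=u\,a\,v,\qquad y=v^{-1}b\,u',\qquad xy=u\,(ab)\,u',$$

where a and b are possibly trivial elements of one factor. Hence τ(x)τ(y) ≈ τ(u)·ab·τ(u′) ≈ τ(xy), which is (S1).

An abelian subgroup not conjugate into a factor is conjugate to ⟨v⟩, with v cyclically reduced of length at least 2. By disjointness, some gap between letters of the periodic word …vvv… is crossed by no occurrence. Rotate v to begin at that gap. Then τ(vⁿ) = τ(v)ⁿ for all n, which gives (S2). ∎

**Proposition 3.** *For every L ∈ 𝓘 there is an epimorphism π: Λ → L, with Λ ∈ 𝓐, that has a good section.*

*Proof.* For free L take the identity. Suppose that π and σ have been constructed for L, and let L′ = ⟨L, t | [t,C] = 1⟩. Let λ: C → Λ be given by (S2). Note that πλ = id.

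*Step 1: put λ(C) in a factor.* If λ(C) is conjugate into a factor, conjugate the free product decomposition. Otherwise λ(C) = ⟨w⟩. A root of w projects into the maximal abelian subgroup C = ⟨π(w)⟩, so w is not a proper power. Using Lemma 2, replace Λ, σ, λ by Λ ∗ ⟨z⟩, τσ, τλ.

In either case λ(C) now lies in a factor A, and π(A) = C by maximality. Put

$$Λ'=⟨Λ,t\mid[t,A]=1⟩∈𝓐,$$

and extend π to Λ′ → L′ by t ↦ t.

*Step 2: make σ equivariant.* Let d ∈ L∖C. By malnormality, each element of CdC is uniquely of the form cdc′ with c, c′ ∈ C. Also CdC ≠ Cd⁻¹C. For if d⁻¹ = cdc′, then 1 ≠ (dc)² ∈ C, which forces dc ∈ C.

Choose one d from each pair of mutually inverse double cosets outside C, and set

$$σ_1(c)=λ(c),\qquad σ_1(c\,d^{±1}c')=λ(c)\,σ(d)^{±1}λ(c').$$

By (1) and (S2) we have σ₁ ≈ σ, so σ₁ is good. Replacing σ by σ₁, we obtain the exact identities

$$σ(1)=1,\qquad σ(x^{-1})=σ(x)^{-1},\qquad σ(cxc')=λ(c)σ(x)λ(c'). \tag{2}$$

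*Step 3: extend σ.* For a Britton-reduced expression in L′, define

$$σ'(g_0t^{ε_1}g_1⋯t^{ε_k}g_k)=σ(g_0)\,t^{ε_1}σ(g_1)⋯t^{ε_k}σ(g_k).$$

Two reduced expressions for the same element differ by moving elements of C across the letters $t^{±1}$. Since t commutes with λ(C), (2) shows that σ′ is well defined and that σ′(x⁻¹) = σ′(x)⁻¹.

Given x, y ∈ L′, cancel as many t-letters as possible in xy. This gives reduced expressions

$$x=u\,g\,v,\qquad y=v^{-1}h\,u',\qquad xy=u\,(gh)\,u',\qquad g,h∈L.$$

Here u is empty or ends in $t^{±1}$, and each of v and u′ is empty or begins with $t^{±1}$. Therefore

$$σ'(x)σ'(y)=σ'(u)\,σ(g)σ(h)\,σ'(u')≈σ'(u)\,σ(gh)\,σ'(u')=σ'(xy).$$

For (S2), write $L'=L*_C(C×⟨t⟩)$. Since C is malnormal in L, no nontrivial element fixes a line of the Bass–Serre tree pointwise. So an abelian subgroup either fixes a vertex or is cyclic. It is therefore conjugate into one of the following:

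- L, on which σ′ = σ;
- C × ⟨t⟩, on which σ′(ctⁿ) = λ(c)tⁿ;
- ⟨v⟩, where $v=g_1t^{ε_1}⋯g_kt^{ε_k}$ is cyclically reduced, so that σ′(vⁿ) = σ′(v)ⁿ.

In each case (S2) holds. ∎

**Effectivity.** By induction along the construction, we can compute σ, a bound for (S1), the map λ and its bound for any given abelian subgroup, and generators of centralizers. These are all immediate for free groups. Word problems are solvable by residual finiteness. Membership in C is tested by commutation, so reduced forms are computable. The conjugations used above are found by search, and all the bounds are explicit. Only two points remain.

1. In Step 2, let d be the first word in shortlex order that represents an element of CxC ∪ Cx⁻¹C. Membership in a double coset of C is expressed by equations over L, so Lemma 1 decides it.

2. Let 1 ≠ g ∈ L′. By Lemma 1 for L′, we can decide whether [xgx⁻¹, t] = 1 has a solution. If so, the centralizer of g is x⁻¹(C × ⟨t⟩)x. If not, cyclically reduce g. If now g ∈ L, its centralizer is the one in L. Otherwise its centralizer is generated by its highest root. We find this by solving $x^j=g$ for j at most the number of t-letters in g.

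In particular, we can enumerate the groups in 𝓘 together with these data.

**Corollary 4.** *From a finite presentation of a limit group H, one can compute an epimorphism Λ → H with Λ ∈ 𝓐, a section satisfying (S1), and a bound.*

*Proof.* By (F1) and (F2), there are L ∈ 𝓘, a finite-index subgroup U ≤ L, and homomorphisms i: H → U and ρ: U → H with ρi = id. As in [GW], we find them by exhaustive search.

Take π: Λ → L and σ from Proposition 3, with bound (D,N). By Kurosh's theorem, Λ₀ = π⁻¹(U) lies in 𝓐, and a search finds a presentation showing this. The map σi is a section of ρπ: Λ₀ → H. It satisfies (S1) once D is replaced by the union of its conjugates under a finite transversal for Λ₀ in Λ. ∎

**Proof of Proposition C.** Compute H → H/H(n) by listing the homomorphisms H → Sym(n). List the epimorphisms G → H/H(n). One of them lifts to H exactly when the relators of G have a solution in H with each generator in its prescribed coset. Corollary 4 and Lemma 1 decide this. ∎

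## 3. Copies of G in H have finitely many shapes

An **H-graph** Δ is a finite connected bipartite graph with the following labels:

- a finitely generated subgroup $R_v≤H$ at each black vertex v;
- an abelian subgroup $B_w≤H$ at each white vertex w;
- for each edge e joining v to w, a nontrivial subgroup $E_e≤R_v$ and an element $t_e∈H$ with $t_eE_et_e^{-1}≤B_w$.

This is a graph of groups whose edge maps are inclusion and conjugation by $t_e$. Multiplying the labels along loops defines the *evaluation* homomorphism π₁Δ → H. We may change the base vertex, or conjugate the groups at one vertex and adjust the adjacent $t_e$. These operations change the evaluation only by conjugation.

The **shape** of Δ consists of the graph and the groups $R_v$ and $E_e$. It omits the $B_w$ and the $t_e$.

**Lemma 5.** *Let G and H be limit groups, with G nonabelian and freely indecomposable. There is a finite set of shapes with the following property. For every subgroup K ≅ G of H, there is an H-graph Δ of one of these shapes whose evaluation is an isomorphism onto a conjugate of K, and in which every $B_w$ is maximal abelian in π₁Δ.*

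The idea of deducing such finiteness from canonical representatives is Delzant's [De]. See [D1] and [WW] for related results.

*Proof.* Fix a finite presentation ⟨S | R⟩ of G, and take π: Λ → H, σ and D from Corollary 4. Below, "bounded" means bounded independently of K.

*Step 1: boundedly many short relators.* Choose an isomorphism φ: G → K, and define f: F(S) → Λ by f(s) = σφ(s). By (1), each f(r) with r ∈ R is a product of boundedly many conjugates of elements of D. Let $c_1,…,c_q$ be all the conjugates that occur, and put

$$M=⟨f(S),c_1,…,c_q⟩≤Λ.$$

Then f and π induce maps

$$G\twoheadrightarrow M/⟨\!⟨c_1,…,c_q⟩\!⟩→K$$

whose composite is φ. Both maps are therefore isomorphisms.

*Step 2: a splitting of K.* Realize Λ as the fundamental group of a wedge of tori, with its usual cell structure. Let Y be the cover with group M. Each $c_i$ is freely homotopic in Y to a closed edge path of bounded length. Let W be the union of these paths and all the vertices of Y. The graph W has boundedly many edges.

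A *sheet* is a component of the preimage of one of the tori. Sheets have abelian fundamental groups, and distinct sheets meet only at vertices. Thus Y is obtained by gluing each sheet O to W along O ∩ W.

Van Kampen's theorem now expresses M as the fundamental group of a bipartite graph of groups, possibly infinite and with noninjective edge maps. Its black vertices are the components of W, its white vertices are the sheets, and its edges are the components of the sets O ∩ W.

Divide every vertex and edge group by the kernel of its map to H. The edge maps become injective. The effect on M is to kill a normal subgroup that lies in ker π and contains every $c_i$. By Step 1, we obtain a splitting of K.

Let T be the minimal invariant subtree of its Bass–Serre tree. If K fixes a vertex, let T be that vertex; it is black because K is nonabelian. Since K is noncyclic and freely indecomposable, every edge of T has nontrivial stabilizer. So every edge of T/K comes from a component of some O ∩ W that contains an edge of W. There are boundedly many such components.

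Up to simultaneous conjugacy in H, a black vertex group and its incident edge groups can be read off from a component of W, with its edge labels and these distinguished subgraphs. Hence there are only finitely many possibilities for them.

*Step 3: make the white groups maximal.* We pass to the tree of cylinders [GL], as follows. For a maximal abelian subgroup B ≤ K, let $T_B$ be the union of the edges of T whose stabilizers lie in B. Edge stabilizers are nontrivial and abelian, so each edge lies in exactly one $T_B$. Every edge fixed by a nontrivial element of B lies in $T_B$, and commuting elliptic elements have a common fixed point. Thus each nonempty $T_B$ is a subtree.

Replace each nonempty $T_B$ by the cone on its vertex set. The result is again a tree. Each old white vertex has abelian stabilizer, so it lies in only one $T_B$ and has become a leaf. Delete these leaves, and colour the cone points white.

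The black stabilizers are unchanged. The cone point of $T_B$ has stabilizer B, by malnormality. The edge joining it to a black vertex v has stabilizer $K_v∩B$, which is the centralizer in $K_v$ of an old incident edge group. The number of edge orbits has not increased. The quotient graph of groups is therefore an H-graph as required, with one of finitely many shapes after conjugating at the black vertices. ∎

## 4. Proof of Theorem B

We need a known consequence of (F3), due to Minasyan [M, Proposition 3.2]. We include its proof.

**Lemma 6.** *If g is an element of a limit group G, then its centralizer in Ĝ is the closure of its centralizer in G.*

*Proof.* Let x ∈ Ĝ commute with g, and let N be a finite-index normal subgroup of G. Write x = yu with y ∈ G and $u∈\overline N$. Then y⁻¹gy = ugu⁻¹ lies in the limit group U = N⟨g⟩ and is conjugate to g in Û. By (F3), y⁻¹gy = vgv⁻¹ for some v ∈ U, and we may take v ∈ N. So yv ∈ G commutes with g and is congruent to x modulo $\overline N$. As N was arbitrary, x lies in the closure of the centralizer in G. The reverse inclusion is clear. ∎

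Only the "if" direction of Theorem B needs proof. For n ≥ 2, let $φ_n:G→H$ and $ψ_n:H→G$ be n-onto. Since n-onto implies k-onto for k ≤ n, we may pass to subsequences freely.

### Step 1: the maps are injective

The maps induce surjections in both directions between the finite groups G/G(n) and H/H(n). Hence

$$|G/G(n)|=|H/H(n)|\quad\text{for all }n, \tag{3}$$

and the induced maps are bijections. Replace $ψ_n$ by $(ψ_nφ_n)^kψ_n$, with k chosen to make the induced maps mutually inverse. In particular, $α=ψ_nφ_n$ induces the identity on G/G(2) = H₁(G; ℤ/2).

Let 1 ≠ g ∈ G, and choose a finite 2-group Q in which g survives. Let N be the intersection of the kernels of all homomorphisms G → Q. Then α induces an endomorphism of the finite 2-group G/N. This endomorphism is onto modulo the Frattini subgroup, so it is an automorphism. Thus α(g) ≠ 1.

So $φ_n$ is injective. By symmetry, so is $ψ_n$.

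### Step 2: reduction to freely indecomposable groups

Take Grushko decompositions

$$G=G_1*⋯*G_k*F_r,\qquad H=H_1*⋯*H_l*F_s,$$

with all $G_i$ and $H_j$ noncyclic and freely indecomposable. By injectivity and Kurosh's theorem, $φ_n(G_i)$ is conjugate into some $H_j$, and $ψ_n(H_j)$ is conjugate into some $G_{i'}$. Now $H_1(G_i;ℤ/2)$ is a nonzero summand of $H_1(G;ℤ/2)$, and it is fixed by $ψ_nφ_n$. Hence i′ = i.

By symmetry, this matches the factors bijectively. After passing to a subsequence and renumbering, it matches $G_i$ with $H_i$ for every n.

Conjugating the restrictions of $φ_n$ and $ψ_n$ gives maps $φ':G_i→H_i$ and $ψ':H_i→G_i$. For some a ∈ G we have

$$ψ'φ'(x)≡axa^{-1}\pmod{G(n)}\qquad(x∈G_i).$$

Applying the retraction $G→G_i$ shows that ψ′φ′ induces an inner automorphism of $G_i/G_i(n)$. So ψ′ is n-onto, and by symmetry so is φ′.

Each pair $G_i,H_i$ thus satisfies the hypothesis of the theorem. If $G_i≅H_i$ for all i, then r = s by (3) with n = 2, and G ≅ H.

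We may therefore assume that G and H are freely indecomposable. They embed in each other by Step 1. If one is abelian, then both are free abelian of the same rank. So assume that both are nonabelian.

### Step 3: one H-graph that maps onto H

Apply Lemma 5 to the subgroups $φ_n(G)$. After passing to a subsequence, we obtain H-graphs $Δ_n$ of a single shape. Write $B_{w,n}$ and $t_{e,n}$ for their remaining labels.

At each white vertex w, choose an incident edge e(w), and conjugate at w so that $t_{e(w),n}=1$. Let $A_w$ be the centralizer of $E_{e(w)}$ in H. It is maximal abelian and contains every $B_{w,n}$.

For any edge e at w, all the elements $t_{e,n}$ conjugate the nontrivial group $E_e$ into $A_w$. Malnormality gives

$$t_{e,n}∈A_w\,t_{e,n'}\quad\text{for all }n,n'. \tag{4}$$

So the edge maps $E_e→A_w$ do not depend on n. Let $P_w≤A_w$ be generated by their images. Let $Q_w≤A_w$ consist of the elements with a positive power in $P_w$.

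Since $Q_w/P_w$ is finite, we may pass to a subsequence on which both $B_{w,n}∩Q_w$ and the rank of $B_{w,n}$ are constant, for every w. Fix an index m in this subsequence.

Let Δ⁺ be obtained from $Δ_m$ by enlarging each $B_{w,m}$ to $A_w$. By (4), the image of its evaluation contains the image of the evaluation of every $Δ_n$. It therefore maps onto every H/H(n). Being finitely generated, it equals H by (F2). Thus

$$π_1Δ^+\twoheadrightarrow H. \tag{5}$$

### Step 4: π₁Δ⁺ is isomorphic to G

It suffices to find, for each w, an isomorphism $B_{w,m}→A_w$ that fixes $P_w$ pointwise. Together with the identity on the black groups, these give an isomorphism of graphs of groups $Δ_m≅Δ^+$.

The subgroup $B_{w,n}∩Q_w$ contains $P_w$ and is a direct summand of $B_{w,n}$. By our choice of subsequence, there are isomorphisms $B_{w,m}→B_{w,n}$ fixing $P_w$ pointwise. They give isomorphisms of graphs of groups $Δ_m≅Δ_n$.

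Fix a white vertex w and use it as the base vertex. Write B, A, P, Q for $B_{w,m},A_w,P_w,Q_w$, and identify $π_1(Δ_m,w)$ with G. The composites

$$θ_n:\ G≅π_1(Δ_n,w)→H$$

are n-onto and restrict to the identity on P.

By compactness, a subsequence of the $θ_n$ converges on the generators of G to a homomorphism G → Ĥ. For every k, this limit induces a surjection G/G(k) → H/H(k), which is bijective by (3). It therefore extends to an isomorphism Θ: Ĝ → Ĥ that is the identity on P.

Choose 1 ≠ p ∈ P. Its centralizers in G and H are the maximal abelian subgroups B and A. By Lemma 6, Θ maps the closure of B onto the closure of A. By (F2), these closures are the full profinite completions of B and A. Hence B/P and A/P have isomorphic profinite completions. They are finitely generated abelian groups, so

$$B/P≅A/P.$$

Their torsion subgroups (B ∩ Q)/P ≤ Q/P thus have the same order, which gives Q ≤ B. Moreover, B/Q and A/Q are free abelian of the same rank. So the identity of Q extends to an isomorphism B → A, as required.

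Now (5) gives an epimorphism G → H. By (3), its kernel lies in every G(n). The kernel is therefore trivial by residual finiteness, and G ≅ H. ∎
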